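\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LD}{\mathcal{L}}
\newcommand{\Ham}{\Omega^{n-1}_{\mathrm{Ham}}(M)}
\newcommand{\Sh}{\mathrm{Sh}}

\title{The Lie $n$-Algebra of an $n$-Plectic Manifold: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A manifold with a closed nondegenerate $(n+1)$-form is called
$n$-plectic. Rogers proved that such a manifold carries a Lie
$n$-algebra of differential forms, which for $n=1$ is the Lie algebra
of functions under the Poisson bracket. We give a short proof of this
theorem, with its original brackets and signs, from the Cartan
relations for ordinary vector fields. All of the generalized Jacobi
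identities are obtained together, by moving the exterior derivative
through a product of contractions.
\end{abstract}

\section{Introduction}

On a symplectic manifold, the Poisson bracket of two functions is found
by inserting their Hamiltonian vector fields into the symplectic form.
The Jacobi identity holds because the form is closed. If the form has
degree $n+1$ instead, the same recipe gives a bracket of certain
$(n-1)$-forms, and the Jacobi identity acquires an exact error term.
There is now room to insert three or more vector fields, and the
resulting operations account for this error. Together they make up a
Lie $n$-algebra. This is the main theorem of Rogers' thesis
\cite[Thm.~3.14]{RogersThesis}, also published as
\cite[Thm.~5.2]{RogersLMP}. The case $n=2$ is due to Baez, Hoffnung,
and Rogers \cite{BHR}.

\subsection*{Overview of the proof}

We prove the theorem in full as Theorem \ref{main}. Two observations
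make the proof short.

First, the exterior derivative of $\iota_{v_1}\cdots\iota_{v_m}\omega$
can be read off by moving operators to the right. Each time $d$ passes
a contraction, it leaves a Lie derivative behind. Each time a Lie
derivative passes a contraction, it leaves a Lie bracket behind. Both
operators annihilate $\omega$ when they reach it. What remains is one
term for each pair $i<j$, and it carries the sign of the corresponding
unshuffle.

Second, the brackets are usually defined by cases, but the cases can be
removed. Assign the zero vector field to each element of positive
degree. The unary bracket, which is $d$ in positive degrees and zero in
degree $0$, is then $x\mapsto dx+\iota_{v_x}\omega$ in every degree:
its vanishing in degree $0$ is Hamilton's equation. So the whole
structure is $d$ plus a single family of contractions of $\omega$. In
this form, the $m$-th Jacobi identity is the calculation of the previous
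paragraph, for every $m\geq1$ and for arguments of every degree.

\subsection*{Previous work}

Rogers' proof first shows that the bracket of two Hamiltonian forms is
Hamiltonian. It then establishes a formula for
$d\,\iota(v_1\wedge\cdots\wedge v_m)\omega$ by induction, using the
Schouten bracket and the Cartan calculus of multivector fields
\cite[Lemma~3.6]{RogersThesis}. The Jacobi identities are checked by
separating $m=1$, $m=2$, and $m>2$, then two ranges of arities, and
finally the two parities of $m$.

The shortest route we know in the literature combines two later
results. Ryvkin and Wurzbacher \cite[Remark~1.6]{RW} observe that when
the higher brackets vanish outside degree $0$, the Jacobi identities
reduce to the conditions $l_k(l_1x,\ldots)=0$ and
$\partial l_k=l_1l_{k+1}$ for $k\geq2$, where $\partial$ is the
Chevalley--Eilenberg operator. The second condition follows from the
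extended Cartan formula of Madsen and Swann \cite[Lemma~3.4]{MS}. They
prove that formula by evaluating it on a second list of vector fields,
expanding the exterior derivative into five sums, cancelling the mixed
brackets, and reassembling the rest. Our argument needs no second list,
no cancellation of mixed terms, and no separate conditions on $l_1$.

Several ingredients belong to others. The identity in Lemma \ref{move}
is that of Rogers and of Madsen and Swann, and the degree argument in
Section \ref{mainsec} is a form of the one in \cite{RogersThesis,RW}.
Commuting operators in this way is standard in Cartan calculus; the
same two commutators underlie the Cartan homotopies of Fiorenza and
Manetti \cite{FM}. Up to sign, our maps $c_k$, including $c_1$, are the
components of the cocycle of Fiorenza, Rogers, and Schreiber
\cite[Sec.~3.2]{FRS}; see also Fr\'egier, Laurent-Gengoux, and Zambon
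\cite[Sec.~2]{FLZ}. Miti and Ryvkin \cite{MR} reverse the order of the
contractions to simplify signs, as we do, and extend the theorem to
BV-modules. What we offer is a shorter derivation of a known theorem.
It assumes none of these results.

\section{Cartan calculus and Hamiltonian forms}

The only facts about differential forms that we need are $d^2=0$ and
the relations
\begin{equation}\label{cartan}
d\,\iota_v=\LD_v-\iota_v\,d,\qquad
\LD_v\,\iota_w=\iota_{[v,w]}+\iota_w\,\LD_v,\qquad
\iota_v\,\iota_w=-\iota_w\,\iota_v,
\end{equation}
which hold for all vector fields $v,w$ \cite[Ch.~I, Sec.~3]{KN}.

\begin{definition}
Let $n\geq1$. A manifold $M$ with a closed $(n+1)$-form $\omega$ is
{\bf $n$-plectic} iff $\iota_v\omega\neq0$ for each nonzero tangent
vector $v$. We call $\alpha\in\Omega^{n-1}(M)$ {\bf Hamiltonian} iff
\[
d\alpha+\iota_{v_\alpha}\omega=0
\]
for some vector field $v_\alpha$, its {\bf Hamiltonian vector field}.
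We write $\Ham$ for the vector space of these forms.
\end{definition}

By nondegeneracy, $v_\alpha$ is unique and depends linearly on
$\alpha$. A closed $(n-1)$-form is Hamiltonian, with $v_\alpha=0$.
Also $\LD_{v_\alpha}\omega=d\iota_{v_\alpha}\omega=-d^2\alpha=0$, so the
next lemma applies to Hamiltonian vector fields. A hat marks an omitted
factor.

\begin{lemma}\label{move}
Let $\omega$ be a closed form, and let $v_1,\ldots,v_m$, with $m\geq1$,
be vector fields such that $\LD_{v_i}\omega=0$. Write
$\iota_i=\iota_{v_i}$. Then
\[
d\,\iota_1\cdots\iota_m\,\omega=
\sum_{i<j}(-1)^{i+j-1}\,\iota_{[v_i,v_j]}\,
\iota_1\cdots\widehat{\iota_i}\cdots\widehat{\iota_j}\cdots\iota_m\,\omega .
\]
\end{lemma}

\begin{proof}
Move $d$ to the right using the first relation in (\ref{cartan}), and
then move each Lie derivative to the right using the second. Since
$d\omega=0$ and $\LD_{v_i}\omega=0$, this gives
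\begin{align*}
d\,\iota_1\cdots\iota_m\,\omega
&=\sum_{i}(-1)^{i-1}\,\iota_1\cdots\iota_{i-1}\,\LD_{v_i}\,
  \iota_{i+1}\cdots\iota_m\,\omega\\
&=\sum_{i<j}(-1)^{i-1}\,\iota_1\cdots\widehat{\iota_i}\cdots
  \iota_{[v_i,v_j]}\cdots\iota_m\,\omega,
\end{align*}
where $\iota_{[v_i,v_j]}$ stands in the place of $\iota_j$. There are
$j-2$ contractions to its left, so bringing it to the front contributes
$(-1)^{j-2}$.
\end{proof}

\section{Lie $n$-algebras}

We use the conventions of \cite{LM,RogersThesis}. When a permutation
$\sigma$ reorders homogeneous elements of a graded vector space,
$(-1)^\sigma$ denotes its ordinary sign and $\epsilon(\sigma)$ its
Koszul sign. The latter has a factor $-1$ for each interchange of two
elements of odd degree, so it is $1$ if all the elements have degree
$0$. A multilinear map is {\bf skew-symmetric} iff reordering its
arguments by $\sigma$ multiplies it by $(-1)^\sigma\epsilon(\sigma)$.
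The set $\Sh(p,m-p)$ of {\bf unshuffles} consists of the permutations
with $\sigma(1)<\cdots<\sigma(p)$ and $\sigma(p+1)<\cdots<\sigma(m)$.

\begin{definition}
A {\bf Lie $n$-algebra} is a graded vector space
$L=L_0\oplus\cdots\oplus L_{n-1}$ with skew-symmetric maps
$l_k\colon L^{\otimes k}\to L$ of degree $k-2$, for $k\geq1$, such that
\begin{equation}\label{jacobi}
\sum_{p+q=m+1}\ \sum_{\sigma\in\Sh(p,m-p)}
(-1)^\sigma\epsilon(\sigma)(-1)^{p(q-1)}\,
l_q\bigl(l_p(x_{\sigma(1)},\ldots,x_{\sigma(p)}),
x_{\sigma(p+1)},\ldots,x_{\sigma(m)}\bigr)=0
\end{equation}
for all $m\geq1$ and all homogeneous $x_1,\ldots,x_m\in L$.
\end{definition}

\section{The Lie $n$-algebra of an $n$-plectic manifold}\label{mainsec}

In the statement, $\iota(v_1\wedge\cdots\wedge v_k)$ means
$\iota_{v_k}\cdots\iota_{v_1}$.

\begin{theorem}[Rogers]\label{main}
Let $(M,\omega)$ be $n$-plectic, and put
\[
L_0=\Ham,\qquad L_i=\Omega^{n-1-i}(M)\quad(0<i\leq n-1).
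\]
Let $l_1$ be $d$ in positive degrees and zero on $L_0$. For $k\geq2$,
let $l_k$ vanish when any argument has positive degree, and for
$\alpha_1,\ldots,\alpha_k\in L_0$ let
\[
l_k(\alpha_1,\ldots,\alpha_k)=
\begin{cases}
(-1)^{\frac k2+1}\,\iota(v_{\alpha_1}\wedge\cdots\wedge v_{\alpha_k})\,\omega
 & \text{for $k$ even},\\[2pt]
(-1)^{\frac{k-1}2}\,\iota(v_{\alpha_1}\wedge\cdots\wedge v_{\alpha_k})\,\omega
 & \text{for $k$ odd}.
\end{cases}
\]
Then $(L,\{l_k\})$ is a Lie $n$-algebra.
\end{theorem}

\begin{proof}
For $x\in L$, let $v_x$ be the Hamiltonian vector field of the
component of $x$ in $L_0$. Thus $v_x=0$ if $x$ has positive degree. For
$k\geq1$, define maps $c_k\colon L^{\otimes k}\to\Omega^\bullet(M)$ by
\[
c_k(x_1,\ldots,x_k)=(-1)^{k+1}\,\iota_{v_{x_1}}\cdots\iota_{v_{x_k}}\,\omega .
\]
Hamilton's equation says that $d+c_1$ vanishes on $L_0$, and reversing
$k$ contractions produces the sign $(-1)^{k(k-1)/2}$. Hence, on all of
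$L$,
\begin{equation}\label{uniform}
l_1=d+c_1,\qquad l_k=c_k\quad(k\geq2).
\end{equation}

These maps are skew-symmetric, because contractions anticommute and
$c_k$ vanishes unless all its arguments have degree $0$. They take
values in $L$, have degree $k-2$, and satisfy
\begin{equation}\label{fields}
v_{l_2(x,y)}=[v_x,v_y],\qquad v_{l_k(x_1,\ldots,x_k)}=0\quad(k\neq2).
\end{equation}
Indeed, the values of $l_1$ are exact. Lemma \ref{move} with $m=2$
reads $d\,l_2(x,y)=-\iota_{[v_x,v_y]}\omega$. For $k\geq3$, the values
of $l_k$ are $(n+1-k)$-forms, so they lie in $L_{k-2}$, or vanish if
$k>n+1$.

Now take any $m\geq1$ and any homogeneous $x_1,\ldots,x_m$, and write
$v_i=v_{x_i}$ and $\iota_i=\iota_{v_i}$. Substitute (\ref{uniform}) for
the outer map $l_q$ in (\ref{jacobi}). The operator $d$ contributes the
single term $d\,l_m(x_1,\ldots,x_m)$, which equals
$d\,c_m(x_1,\ldots,x_m)$ because $d^2=0$. The map $c_q$ depends only on
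the vector fields of its arguments, so by (\ref{fields}) it contributes
only when $p=2$ and $q=m-1$. An unshuffle in $\Sh(2,m-2)$ brings a pair
$i<j$ to the front, and its sign is $(-1)^{i+j-1}$. We have
$(-1)^{p(q-1)}=1$, and we may drop $\epsilon(\sigma)$, since these terms
vanish unless all of $x_1,\ldots,x_m$ have degree $0$. The left side of
(\ref{jacobi}) is therefore
\[
(-1)^{m+1}\Bigl(d\,\iota_1\cdots\iota_m\,\omega
-\sum_{i<j}(-1)^{i+j-1}\,\iota_{[v_i,v_j]}\,
\iota_1\cdots\widehat{\iota_i}\cdots\widehat{\iota_j}\cdots\iota_m\,\omega\Bigr),
\]
which is zero by Lemma \ref{move}.
\end{proof}

\begin{remark}
The proof also covers degenerate closed forms, a case known from
\cite{Zambon}; see also \cite{FRS,FLZ}. Choose the Hamiltonian vector
fields $v_\alpha$ linearly in $\alpha$. Then (\ref{fields}) holds up to
vector fields $u$ with $\iota_u\omega=0$. These contribute nothing to
any $c_k$, because $\iota_u$ can be anticommuted until it meets
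$\omega$. The rest of the argument is unchanged.
\end{remark}

\section{Summary}

The proof consists of one calculation, Lemma \ref{move}, and the
rewriting (\ref{uniform}), which turns each Jacobi identity into that
calculation. The last display in the proof shows that the lemma, for
Hamiltonian vector fields, is equivalent to the Jacobi identities on
$L_0$. So every proof of the theorem establishes it in some form; here
it takes one use of each of the three relations (\ref{cartan}).

The results that accompany the theorem in \cite{RogersThesis} come
along with it. The case $m=2$ says that the bracket of Hamiltonian
forms is Hamiltonian, and the case $m=3$ says that its Jacobi identity
holds up to an exact form. Equation (\ref{fields}) says that
$x\mapsto v_x$ is a strict morphism from $L$ to the Lie algebra of
Hamiltonian vector fields.

\end{document}
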